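\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A gap theorem for semifields of prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\bS{\mathbb S}
\def\p{\mathfrak p}
\def\Tr{{\rm Tr}}

\begin{document}
\maketitle

\begin{abstract}
In \cite{NZ} Nagy and Zhou disprove Menichetti's claim that every semifield of prime dimension $n$ over a large field $\F_q$ is isotopic to a field or a Generalized Twisted Field. This reopens the classification for every prime $n\geq5$. For $q>2n^4$ we attach to each such semifield an integer $a$ with $0\le a\le (n-1)/2$, and we classify all semifields with $a<n/3$: they are fields or Generalized Twisted Fields, up to isotopism. The bound is best possible for $n=5$ and $n=7$. The proof compares a Hilbert series with Pollard's addition theorem.
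\end{abstract}

\section{Introduction}

In \cite{LMPT}, Lavrauw, Marino, Polverino and Trombetti decided which of Dempwolff's rank two semifields are isotopic to Albert's Generalized Twisted Fields, by recognizing the latter from the geometry of their linear sets. Here we study the same recognition problem for semifields of prime dimension $n$ over their center $\F_q$, where the nuclei give no information.

Kaplansky \cite{Ka} conjectured that, for $n=5$ and $q$ large, only fields and twisted fields occur. Menichetti \cite{Me} asserted this for every prime $n$. Recently Nagy and Zhou \cite{NZ} found counterexamples for every prime $n\geq 5$ and arbitrarily large $q$. One step of Menichetti's argument does survive: for $q$ large, the determinant of the multiplication map $y\mapsto x*y$ is a norm form in $x$. We call a semifield with this property of \emph{norm type}.

Over the algebraic closure, the singular multiplication maps of such a semifield form the $n$ faces of a simplex. Any two faces meet in a \emph{ridge}, and the general map on a ridge has rank $n-1$ or $n-2$. In the second case we call the ridge \emph{split}. The number of non-split ridges has the form $na$, with $a=a(\bS)$ an integer. Our result is the following.

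\begin{theorem}\label{thm:main}
Let $n\geq5$ be a prime and let $\bS$ be a presemifield of dimension $n$ over $\F_q$. Assume that $q>2n^4$ or, more generally, that $\bS$ is of norm type. If at least one third of the ridges of $\bS$ are split, that is, if $a(\bS)<n/3$, then $\bS$ is isotopic to a field or to a Generalized Twisted Field. The same conclusion holds if these hypotheses are satisfied by some member of the Knuth orbit of $\bS$.
\end{theorem}

No assumption is made on the characteristic, on the autotopism group, or on the number and degrees of the terms in the multiplication. The theorem falls short of a full classification: the range $n/3<a\leq (n-1)/2$, which contains the examples of \cite{NZ}, remains open.

\section{Matrices with monomial determinant}\label{sec:matrices}

Let $K$ be an algebraically closed field, let $n\ge5$ and put $R=K[X_i: i\in\Z_n]$. For $I\subseteq \Z_n$, let $\p_I$ be the ideal generated by the $X_i$ with $i\in I$, and let $R_I=R/\p_I$. Throughout this section $L$ is an $n\times n$ matrix of linear forms such that
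\begin{equation}\label{eq:det}
\det L=c\,X_0X_1\cdots X_{n-1},\qquad c\in K^*.
\end{equation}

Suppose that $L$ has rank $n-r$ modulo a prime ideal $\p$. Row and column operations over $R_\p$ reduce $L$ to the direct sum of an identity matrix and an $r\times r$ matrix with entries in $\p R_\p$, so that $\det L\in\p^rR_\p$. Hence $L$ has rank $n-1$ over $R_i$, and rank $n-1$ or $n-2$ over $R_{ij}$.

\begin{defin}{\rm
The \emph{ridge graph} $\Gamma$ of $L$ has vertex set $\Z_n$. Its edges are the pairs $ij$ such that $L$ has rank $n-1$ over $R_{ij}$.}
\end{defin}

Let $M$ be the cokernel of $L:R(-1)^n\to R^n$. This is the Ulrich module of the determinantal representation (\ref{eq:det}); see \cite{ES}. It has projective dimension one, so by the Auslander--Buchsbaum formula
\begin{equation}\label{eq:depth}
{\rm depth}\,M_\p\geq {\rm ht}\,\p-1\quad\mbox{for every prime ideal }\p.
\end{equation}
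We describe $M$ by gluing free modules on the hyperplanes $X_i=0$. Such descriptions are familiar for Cohen--Macaulay modules over non-normal rings; see for instance \cite{BD}.

For each $i$, choose a row vector $z_i\in R_i^n$ with $z_iL=0$, whose entries are forms of the same degree $a_i$ and have no common factor. It is unique up to a constant. The vectors $z_i$ induce a graded homomorphism
$$\varphi: M\longrightarrow \bigoplus_i R_i(a_i).$$
If $ij$ is an edge, the images of $z_i$ and $z_j$ in $R_{ij}^n$ are non-zero and proportional. So there are coprime non-zero forms $P_{ij},P_{ji}\in R_{ij}$ with
$$P_{ij}z_i=P_{ji}z_j\quad\mbox{in } R_{ij}^n.$$
Put $\rho_{ij}=P_{ij}/P_{ji}$ and $d_{ij}=a_i+\deg P_{ij}=a_j+\deg P_{ji}$. After orienting the edges arbitrarily, define
$$\psi:\bigoplus_iR_i(a_i)\longrightarrow\bigoplus_{ij\in\Gamma}R_{ij}(d_{ij}),\qquad (f_i)\longmapsto (P_{ij}f_i-P_{ji}f_j),$$
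and let $C$ be the cokernel of $\psi$.

\begin{lemma}\label{lem:glue}
The map $\varphi$ is an isomorphism from $M$ onto $N=\ker\psi$.
\end{lemma}
\begin{proof}
By construction $\varphi(M)\subseteq N$. We first show that $\varphi(M)_\p=N_\p$ whenever ${\rm ht}\,\p\leq 2$. If $\p$ contains no variable, both modules are zero. If $\p$ contains exactly one variable $X_i$, then $N_\p=(R_i)_\p$. Some entry of $z_i$ is a unit in this ring, since the entries have no common factor, and equality follows.

Let $\p=\p_{ij}$ with $ij$ an edge. For some $r$, the $r$-th entries $u$ of $z_i$ and $u'$ of $z_j$ are both units at $\p$. The submodule generated by $(u,u')\in\varphi(M)_\p$ contains $(X_ju,0)$ and $(0,X_iu')$, and hence every pair of non-units. Modulo these pairs, $N_\p$ has dimension one over the residue field. So $(u,u')$ generates $N_\p$.

Let $\p=\p_{ij}$ with $ij$ not an edge, so that $N_\p=(R_i)_\p\oplus(R_j)_\p$. Now $M_\p$ is presented by a $2\times2$ matrix with entries in $\p R_\p$. Write its linear part as $X_iB_i+X_jB_j$, with $B_i$ and $B_j$ over the residue field. The determinant of this linear part is a non-zero multiple of $X_iX_j$. The vectors $z_i$ and $z_j$ induce non-zero linear forms on the $2$-dimensional space $M_\p/\p M_\p$, lying in the left kernels of $B_j$ and $B_i$ respectively. They are independent, since otherwise that determinant would vanish. By Nakayama's lemma, $\varphi(M)_\p=N_\p$.

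By (\ref{eq:depth}), the associated primes of $M$ are the ideals $(X_i)$. At each of them $\varphi$ is a surjection between $1$-dimensional vector spaces. Hence $\varphi$ is injective.

Finally, suppose that $N/\varphi(M)\neq0$, and let $\p$ be a minimal prime of its support, so that its depth at $\p$ is zero. We have shown that ${\rm ht}\,\p\geq3$. Then ${\rm depth}\,M_\p\geq2$ by (\ref{eq:depth}), and ${\rm depth}\,N_\p\geq1$ because $N\subseteq\bigoplus R_i(a_i)$. The depth lemma gives ${\rm depth}\,(N/\varphi(M))_\p\geq1$, a contradiction.
\end{proof}

For an edge $ij$ and $l\neq i,j$, let $v_{ij}^l\in\Z$ be the exponent of $X_l$ in the factorization of $\rho_{ij}$. For a $3$-subset $\tau$ of $\Z_n$, put
$$w(\tau)=\sum |v_{ij}^l|,$$
where the sum is over the edges $ij$ contained in $\tau$ and $l$ is the third element of $\tau$.

\begin{defin}{\rm
A triangle $\tau=\{i,j,l\}$ of $\Gamma$ is \emph{flat} if $w(\tau)=0$ and $\rho_{ij}\rho_{jl}\rho_{li}=1$ in the field of fractions of $R_\tau$.}
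\end{defin}

\begin{lemma}\label{lem:local}
The module $C$ vanishes at every prime of height at most $3$, except possibly at the primes $\p_\tau$ with $|\tau|=3$. Its length $\ell(\tau)$ at $\p_\tau$ is $1$ if $\tau$ is a flat triangle, and is at most $w(\tau)/2$ otherwise.
\end{lemma}
\begin{proof}
The target of $\psi$ vanishes at $\p$ unless $\p\supseteq\p_{ij}$ for some edge $ij$. If also ${\rm ht}\,\p\leq3$, then one of the coprime forms $P_{ij},P_{ji}$ is a unit at $\p$. So $C_\p=0$ unless $\p$ contains a third variable. This proves the first assertion.

Now localize at $\p_\tau$, and let $\kappa$ be the residue field. Let $ij$ be an edge in $\tau=\{i,j,l\}$, and suppose that $P_{ij}$ is a unit. An element $X_lg$ of the $i$-th summand is mapped by $\psi$ to $P_{ij}X_lg$ in the summand $ij$, and to zero in the other summands. Thus the image of $\psi$ contains the maximal ideal of each summand of the target.

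Let $m$ be the number of edges in $\tau$. It follows that $\ell(\tau)=m-{\rm rank}\,H$, where $H$ is the $m\times3$ matrix over $\kappa$ induced by $\psi$. The row of $H$ indexed by $ij$ is supported on $\{i,j\}$. It has two non-zero entries if $v_{ij}^l=0$, and exactly one otherwise.

If $m\leq1$, then $\ell(\tau)=0$. If $m=2$, then $\ell(\tau)=0$ unless the two rows are proportional. In that case both are supported on the common vertex, so $\ell(\tau)=1$ and $w(\tau)\geq2$.

If $m=3$, no vertex lies on all three edges. Hence ${\rm rank}\,H\geq2$ and $\ell(\tau)\leq1$, which settles the case $w(\tau)\geq2$. If $w(\tau)=1$, two rows have two non-zero entries, and their common kernel is spanned by a vector with no zero coordinate. The third row does not annihilate this vector, so $\ell(\tau)=0$. If $w(\tau)=0$, then $H$ is singular precisely when $\tau$ is flat.
\end{proof}

We can now show that the ridge graph must contain many triangles.

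\begin{theorem}\label{thm:triangles}
Suppose that $a_i=a$ for every $i$. Then $\Gamma$ has $na$ edges and at least $n\binom a2$ flat triangles. If $\Gamma$ has only $n\binom a2$ triangles, then all of them are flat and every $P_{ij}$ is a constant multiple of a monomial.
\end{theorem}
\begin{proof}
We compare Hilbert series in the exact sequence
$$0\to M\to\bigoplus_iR_i(a)\to\bigoplus_{ij\in\Gamma}R_{ij}(d_{ij})\to C\to0$$
given by Lemma \ref{lem:glue}. Multiply each series by $(1-t)^n$ and put $u=1-t$. Then $M$ contributes $nu$, and $R_I(d)$ contributes
$$u^{|I|}(1-u)^{-d}=u^{|I|}\Big(1+du+\binom{d+1}2u^2+\cdots\Big).$$
By Lemma \ref{lem:local}, $C$ has codimension at least $3$. By the associativity formula for multiplicities, it contributes $\Lambda u^3$ modulo $u^4$, where $\Lambda=\sum_\tau\ell(\tau)$. Therefore
$$nu-nu\Big(1+au+\binom{a+1}2u^2\Big)+\sum_{ij\in\Gamma}u^2(1+d_{ij}u)-\Lambda u^3\equiv0\pmod{u^4}.$$
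The coefficient of $u^2$ shows that $\Gamma$ has $na$ edges. Write $d_{ij}=a+e_{ij}$, where $e_{ij}=\deg P_{ij}=\deg P_{ji}$. The coefficient of $u^3$ then gives
\begin{equation}\label{eq:chern}
n\binom a2=\sum_\tau\ell(\tau)-\sum_{ij\in\Gamma}e_{ij}.
\end{equation}
For each edge we have $2e_{ij}=\deg(P_{ij}P_{ji})\geq\sum_l|v_{ij}^l|$, with equality if and only if $P_{ij}$ and $P_{ji}$ are constant multiples of monomials. Hence, by (\ref{eq:chern}) and Lemma \ref{lem:local},
$$n\binom a2\leq\sum_\tau\Big(\ell(\tau)-\frac{w(\tau)}2\Big)\leq\#\{\mbox{flat triangles}\}\leq\#\{\mbox{triangles}\}.$$
If the two ends agree, equality holds throughout, and the last assertion follows.
\end{proof}

\section{Ridge graph associated with a semifield of prime dimension}\label{sec:semifields}

From now on $n\geq5$ is a prime, $K$ is the algebraic closure of $\F_q$, and $\Tr$ and $N_q$ denote the trace and the norm of $\F_{q^n}$ over $\F_q$. A \emph{presemifield of dimension $n$ over $\F_q$} is an $n$-dimensional $\F_q$-vector space with an $\F_q$-bilinear multiplication $*$ without zero divisors. Identify the space with $\F_{q^n}$ and put
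$$T(x,y,z)=\Tr(z(x*y)).$$
Invertible $\F_q$-linear substitutions in the three arguments of $T$ give isotopic presemifields. Permuting the arguments gives the Knuth orbit \cite{Kn}.

The determinant of $y\mapsto x*y$ is a form $f$ of degree $n$ in the coordinates of $x$, with no non-trivial zero over $\F_q$. We say that the presemifield is of \emph{norm type} if $f$ is a constant times the product of the $n$ conjugates of a linear form over $\F_{q^n}$. The next observation goes back to \cite{Me}; we include a proof in order to have an explicit bound.

\begin{prop}\label{prop:norm}
If $q>2n^4$, every presemifield of dimension $n$ over $\F_q$ is of norm type.
\end{prop}
\begin{proof}
By the Chevalley--Warning theorem, a non-constant factor of $f$ over $\F_q$ of degree less than $n$ would have a non-trivial zero. So $f$ is irreducible over $\F_q$. An absolutely irreducible affine hypersurface of degree $n$ over $\F_q$ has a rational point when $q>2n^4$ \cite[Theorem 5.4]{CM}. Applying this in an affine chart, we see that $f$ is not absolutely irreducible. Its factors over $K$ are conjugate, so their number divides the prime $n$, and they are linear.
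\end{proof}

Let $\bS$ be of norm type. A linear factor of $f$ defines an $\F_q$-linear bijection from $\bS$ to $\F_{q^n}$, which we use as the coordinate $x$. Write
$$x*y=\sum_{u,v\in\Z_n}c_{u,v}\,x^{q^u}y^{q^v}.$$
As in \cite{Me,NZ}, take the Dickson matrix of $y\mapsto x*y$ and replace $x^{q^i}$ by a variable $X_i$. This gives the matrix $L$ with entries
$$L_{r,j}=\sum_u c_{u,j-r}^{\,q^r}X_{u+r},\qquad r,j\in\Z_n,$$
and $L$ satisfies (\ref{eq:det}).

Let $\sigma$ be the automorphism of $R$ which raises coefficients to the $q$-th power and sends $X_i$ to $X_{i+1}$. Then $\sigma(L_{r,j})=L_{r+1,j+1}$. It follows that $\Gamma$ is invariant under $i\mapsto i+1$, that the $a_i$ have a common value $a=a(\bS)$, and that
\begin{equation}\label{eq:frob}
\rho_{i+1,j+1}\in K^*\,\sigma(\rho_{ij}).
\end{equation}
By Theorem \ref{thm:triangles}, $\Gamma$ is therefore the Cayley graph of $\Z_n$ with respect to a set
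$$D=-D\subseteq\Z_n\setminus\{0\},\qquad |D|=2a.$$
The split ridges are the non-edges of $\Gamma$. Their proportion is $1-2a/(n-1)$, and this is at least $1/3$ if and only if $a<n/3$. Since $L$ and its transpose have the same ridge graph, $a$ can also be computed from the right kernel of $L$ over $R_0$.

Nagy and Zhou \cite{NZ} use the rank of $L$ at the \emph{vertices} of the simplex as an invariant. The integer $a$ records the rank on the ridges instead. For the known families which exist for arbitrarily large $q$ we have the following.

\begin{itemize}
\item[$\mathcal F$] \emph{Fields}: $x*y=xy$. The matrix $L$ is diagonal, every ridge is split, and $a=0$.

\item[$\mathcal A$] \emph{Generalized Twisted Fields} \cite{Al}: $x*y=xy-c\,x^{q^s}y^{q^t}$, where $s,t\in\Z_n$ are distinct and non-zero and $N_q(c)\neq0,1$. Let $r\in\{2,\dots,n-1\}$ satisfy $rt\equiv s\pmod n$. After relabelling the indices, the entries of $LY$ are $X_iY_i-c_iX_{i+r}Y_{i+1}$, where the $c_i$ are the conjugates of $c$. Hence $\det L=(1-N_q(c))\prod X_i$. Over $R_0$ there is a kernel vector supported on $1-r\leq j\leq0$, with $Y_j$ a non-zero constant times
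$$X_{1-r}\cdots X_{j-1}\cdot X_{j+r}\cdots X_{r-1}.$$
These monomials have degree $r-1$, and their greatest common divisor has degree $\max(0,2r-n-1)$. So $a=\min(r-1,n-r)$, and for $q>2$ every value from $1$ to $(n-1)/2$ occurs.

\item[$\mathcal{NZ}$] \emph{Nagy--Zhou semifields} \cite{NZ}: for $q\equiv1\pmod3$,
$$x*y=x^\theta y^{\theta^2}+x^\theta y^{\theta^{-1}}+x^{\theta^{-2}}y^{\theta^{-1}}+\omega\big(x^{\theta^2}y^\theta+x^{\theta^{-1}}y^\theta+x^{\theta^{-1}}y^{\theta^{-2}}\big),$$
where $\omega^2-\omega+1=0$ and $\theta$ generates the Galois group of $\F_{q^n}$ over $\F_q$. It is proved in \cite{NZ} that these are of norm type and are not isotopic to a member of $\mathcal F$ or $\mathcal A$. By Theorem \ref{thm:main}, they have $a>n/3$.
\end{itemize}

\section{Semifields with many split ridges}

Theorem \ref{thm:triangles} bounds the number of triangles of $\Gamma$ from below. We show that for $a<n/3$ the same number is an upper bound. Equality produces a torus of autotopisms over $K$, and this torus determines the multiplication.

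\subsection*{Triangles in circulant graphs}

For $A\subseteq\Z_n$, let $r_A(x)$ be the number of pairs $(u,v)\in A\times A$ with $u+v=x$. We use the following known results, in which $n$ is a prime.

\begin{result}\label{res:additive}\rm
\begin{itemize}
\item[$(i)$] (Pollard \cite{Po}) If $1\leq t\leq|A|$, then
$$\sum_x\min(t,r_A(x))\geq t\min(n,2|A|-t).$$
\item[$(ii)$] (Nazarewicz, O'Brien, O'Neill and Staples \cite{NOOS}) If equality holds in $(i)$, with $2\leq t\leq|A|-2$ and $2|A|-t<n$, then $A$ is an arithmetic progression.
\item[$(iii)$] (Rhemtulla and Street \cite{RS}) If $n=3k+1$, then every sum-free subset of $\Z_n$ of size $k$ is a dilate of one of
$$\{k+1,\dots,2k\},\qquad\{k,\dots,2k-1\},\qquad\{k\}\cup\{k+2,\dots,2k-1\}\cup\{2k+1\}.$$
\end{itemize}
\end{result}

The inequality in the next lemma is a standard consequence of $(i)$.

\begin{lemma}\label{lem:pollard}
Let $D=-D\subseteq\Z_n\setminus\{0\}$ have size $2a$, with $1\leq a<n/3$. The Cayley graph of $D$ has at most $n\binom a2$ triangles. If equality holds, then $D$ is a dilate of
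$$\{\pm1,\dots,\pm a\},\qquad\mbox{or of}\qquad\{\pm1,\dots,\pm(a-1),\pm(a+1)\}\ \mbox{ with } a\geq4.$$
\end{lemma}
\begin{proof}
The number of triangles is $nS/6$, where $S$ is the number of pairs $(u,v)\in D\times D$ with $u+v\in D$. Put $A=D\cup\{0\}$ and $t=a+1$, so that $2|A|-t=3a+1\leq n$. By Result \ref{res:additive}$(i)$,
\begin{align*}
S+6a+1=\sum_{x\in A}r_A(x)&\leq t|A|+\sum_{x\in\Z_n}\big(r_A(x)-\min(t,r_A(x))\big)\\
&\leq t|A|+|A|^2-t(3a+1)=3a^2+3a+1.
\end{align*}
Hence $S\leq3a(a-1)$, which is the required bound.

Suppose that equality holds. Then equality holds in Pollard's theorem, and $r_A(x)\leq t$ for every $x\notin A$. The case $a=1$ is trivial, so let $a\geq2$.

If $3a+1<n$, then $A$ is an arithmetic progression by Result \ref{res:additive}$(ii)$. Being symmetric and of odd length, it is a dilate of $\{-a,\dots,a\}$.

If $3a+1=n$, then $a$ is even and $B=\Z_n\setminus A$ has size $a$. We have $r_A(x)=n-2a+r_B(x)=t+r_B(x)$, so $B$ is sum-free. Since $B=-B$, it is a dilate of the first or the third set in Result \ref{res:additive}$(iii)$. These give the two sets in the statement. For $a=2$ and $n=7$ the two sets are dilates of each other.
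\end{proof}

\subsection*{A torus of autotopisms}

For $t\in(K^*)^n$ and $m\in\Z^n$ we write $tX=(t_iX_i)_i$ and $t^m=\prod_it_i^{m_i}$.

\begin{theorem}\label{thm:torus}
Let $\bS$ be of norm type with $a(\bS)<n/3$. For every $t\in(K^*)^n$ there are $G,H\in GL(n,K)$ such that $L(tX)=G\,L(X)\,H$.
\end{theorem}
\begin{proof}
Suppose first that $a\geq1$. By Theorem \ref{thm:triangles} and Lemma \ref{lem:pollard}, $\Gamma$ has exactly $n\binom a2$ triangles. So all triangles are flat, and for each edge
$$\rho_{ij}\in K^*X^{v_{ij}},\qquad v_{ij}=-v_{ji}\in\Z^n.$$
The coordinates of $v_{ij}$ have sum zero, since $\rho_{ij}$ has degree zero. Its $i$-th and $j$-th coordinates are zero. Flatness gives
\begin{equation}\label{eq:cocycle}
v_{ij}+v_{jl}=v_{il}\quad\mbox{for every triangle }\{i,j,l\}.
\end{equation}

Multiply all indices by a unit of $\Z_n$, so that $D$ is one of the two sets in Lemma \ref{lem:pollard}. By (\ref{eq:frob}), the vector $\sum_{i\in\Z_n}v_{i,i+1}$ is invariant under cyclic shifts of the coordinates. Its coordinates have sum zero, so it is the zero vector. Hence there are $m_i\in\Z^n$, indexed by $i\in\Z_n$, with $v_{i,i+1}=m_{i+1}-m_i$.

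In both sets of Lemma \ref{lem:pollard}, each listed element greater than $1$ is the sum of two smaller positive elements of the set. By (\ref{eq:cocycle}) and induction,
\begin{equation}\label{eq:coboundary}
v_{ij}=m_j-m_i\quad\mbox{for every edge }ij.
\end{equation}
If $a=0$ there are no edges, and (\ref{eq:coboundary}) holds with all $m_i=0$.

By Lemma \ref{lem:glue}, $M$ is the module of tuples $(f_i)$ such that $f_j=\rho_{ij}f_i$ on each edge. By (\ref{eq:coboundary}), these conditions are preserved by
$$(f_i(X))_i\longmapsto(t^{-m_i}f_i(tX))_i.$$
This map is a degree-preserving $K$-linear bijection of $M$, semilinear with respect to $X\mapsto tX$. Let $G^{-1}$ be its matrix on $M_0=K^n$. The columns of $G^{-1}L(tX)$ are then linearly independent relations of degree one among the generators of $M$. The columns of $L(X)$ form a basis of the space of such relations. So $G^{-1}L(tX)=L(X)H$ for an invertible constant matrix $H$.
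\end{proof}

\subsection*{Recovering the multiplication}

The next lemma is in the spirit of the known characterizations of twisted fields by large autotopism groups; see \cite{BJJ}.

\begin{lemma}\label{lem:twisted}
Let $\bS$ be of norm type, and suppose that the conclusion of Theorem \ref{thm:torus} holds. Then, after invertible $\F_q$-linear substitutions,
\begin{equation}\label{eq:two}
T(x,y,z)=\Tr\Big(\sum_{u,v}b_{uv}\,x\,y^{q^u}z^{q^v}\Big),\qquad b_{uv}\in\F_{q^n},
\end{equation}
with at most two non-zero coefficients $b_{uv}$.
\end{lemma}
\begin{proof}
Extend scalars to $K$, and regard $T$ as a trilinear form on $V_1\times V_2\times V_3$. Let $\Phi$ denote the semilinear Frobenius map of each $V_k$, whose fixed vectors form the original $\F_q$-space. Then $T(\Phi x,\Phi y,\Phi z)=T(x,y,z)^q$. The basis $e_i$ of $V_1$ dual to the $X_i$ satisfies $\Phi e_i=e_{i+1}$.

Let $\mathcal G$ be the stabilizer of $T$ in $GL(V_1)\times GL(V_2)\times GL(V_3)$. It is a linear algebraic group defined over $\F_q$. Its image in $GL(V_1)$ consists of monomial matrices, by (\ref{eq:det}), and contains the diagonal torus, by hypothesis. So the identity component $\mathcal G^\circ$ maps onto the diagonal torus. By the Lang--Steinberg theorem, $\mathcal G^\circ$ has a maximal torus $\mathcal T$ defined over $\F_q$. A surjective homomorphism maps maximal tori onto maximal tori, so $\mathcal T$ also maps onto the diagonal torus (see \cite{Bo} for both facts). Hence the weights $\alpha_i$ of $\mathcal T$ on the vectors $e_i$ are linearly independent.

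The Frobenius map induces an automorphism $\phi$ of finite order of the character group of $\mathcal T$, and $\Phi$ sends the weight space of $\chi$ to that of $\phi\chi$. In particular $\phi\alpha_i=\alpha_{i+1}$. Let $\zeta\in\mathbb C$ be a primitive $n$-th root of unity. Over $\mathbb Q$, the span of the $\alpha_i$ has a $\phi$-invariant complement. So there is an additive map $\lambda$ from the character group to $\mathbb C$ with
$$\lambda(\alpha_i)=\zeta^i,\qquad\lambda\circ\phi=\zeta\lambda.$$
For $\beta\in\mathbb C$, let $V_k(\beta)$ be the sum of the weight spaces in $V_k$ of the characters $\chi$ with $\lambda(\chi)=\beta$. Then $\Phi V_k(\beta)=V_k(\zeta\beta)$. Since $\mathcal T$ preserves $T$,
\begin{equation}\label{eq:weights}
T(e_0,V_2(\beta),V_3(\gamma))=0\quad\mbox{unless}\quad1+\beta+\gamma=0.
\end{equation}

As $\dim V_2=n$, either $V_2=V_2(0)$, or $V_2$ is the sum of $n$ spaces $V_2(\zeta^u\beta)$ of dimension one, for some $\beta\neq0$. In the second case choose a non-zero $f_0\in V_2(\beta)$ fixed by $\Phi^n$, and put $f_u=\Phi^uf_0$. The $\Phi$-fixed vectors are then the sums $\sum_uy^{q^u}f_u$ with $y\in\F_{q^n}$. The same alternative holds for $V_3$, with a number $\gamma$ and vectors $g_v$. We distinguish two cases.

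Suppose that both spaces are of the second kind. In these coordinates $T$ has the form (\ref{eq:two}), with $b_{uv}=T(e_0,f_u,g_v)$. If $b_{uv}\neq0$, then $1+\beta\zeta^u+\gamma\zeta^v=0$ by (\ref{eq:weights}). So $\xi=\beta\zeta^u$ lies on the two circles $|\xi|=|\beta|$ and $|\xi+1|=|\gamma|$. These have different centers and meet in at most two points. Since $\xi$ determines $u$ and $v$, at most two coefficients are non-zero.

Suppose instead that $V_2=V_2(0)$; the case $V_3=V_3(0)$ is symmetric. By (\ref{eq:det}) we have $T(e_0,\cdot,\cdot)\neq0$. So (\ref{eq:weights}) shows that $V_3$ is of the second kind, and we may take $\gamma=-1$. Then $T(e_0,\cdot,g_v)=0$ for $v\neq0$. Hence $T(x,y,z)=\Tr(x\,h(y)\,z)$, where $h(y)=T(e_0,y,g_0)$ is an $\F_q$-linear map into $\F_{q^n}$. It is bijective, because $\bS$ has no zero divisors. Taking $h(y)$ as the new coordinate gives (\ref{eq:two}) with a single term.
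\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:norm} we may assume that $\bS$ is of norm type. By Theorem \ref{thm:torus} and Lemma \ref{lem:twisted}, its trilinear form is equivalent to one of the form (\ref{eq:two}) with at most two terms. This shape is preserved when the three arguments are permuted, because each term may be replaced by a conjugate inside the trace. So we reach the same conclusion if the hypotheses hold for another member of the Knuth orbit of $\bS$.

It follows that $\bS$ is isotopic to a presemifield with multiplication
$$x\circ y=(b\,xy^{q^u})^{q^{-v}}+(b'xy^{q^{u'}})^{q^{-v'}},\qquad b\neq0.$$
Raise the product to the power $q^v$, divide it by $b$, and take $y^{q^u}$ as the second variable. We obtain the isotopic multiplication
$$xy-c\,x^{q^s}y^{q^t},$$
for some $c\in\F_{q^n}$ and $s,t\in\Z_n$. If $c=0$, $s=0$, $t=0$ or $s=t$, this is isotopic to the multiplication of $\F_{q^n}$. Otherwise it defines a Generalized Twisted Field.\qed

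\subsection{Final Remark}

For $n=5$ and $n=7$, the only value of $a$ not covered by Theorem \ref{thm:main} is $(n-1)/2$. The semifields $\mathcal{NZ}$ must take this value, so the bound cannot be improved in these dimensions. For $a>n/3$ a circulant graph of valency $2a$ can have more than $n\binom a2$ triangles, and (\ref{eq:chern}) no longer forces the forms $P_{ij}$ to be monomials. We expect that a single split ridge already forces $\bS$ to be isotopic to a field or a Generalized Twisted Field, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{Al} A.A. Albert, Generalized twisted fields, \emph{Pacific J. Math.} 11 (1961), 1--8.

\bibitem{BJJ} M. Biliotti, V. Jha and N.L. Johnson, The collineation groups of generalized twisted field planes, \emph{Geom. Dedicata} 76 (1999), 97--126.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, second edition, Springer, 1991.

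\bibitem{BD} I. Burban and Yu. Drozd, Maximal Cohen--Macaulay modules over non-isolated surface singularities and matrix problems, \emph{Mem. Amer. Math. Soc.} 248 (2017).

\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Resultants and Chow forms via exterior syzygies, \emph{J. Amer. Math. Soc.} 16 (2003), 537--579.

\bibitem{Ka} I. Kaplansky, Three-dimensional division algebras II, \emph{Houston J. Math.} 1 (1975), 63--79.

\bibitem{Kn} D.E. Knuth, Finite semifields and projective planes, \emph{J. Algebra} 2 (1965), 182--217.

\bibitem{LMPT} M. Lavrauw, G. Marino, O. Polverino and R. Trombetti, Solution to an isotopism question concerning rank 2 semifields, \emph{J. Combin. Des.} 23 (2015), 60--77.

\bibitem{Me} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, \emph{Geom. Dedicata} 63 (1996), 69--94.

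\bibitem{NZ} G.P. Nagy and Y. Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651 (2026).

\bibitem{NOOS} E. Nazarewicz, M. O'Brien, M. O'Neill and C. Staples, Equality in Pollard's theorem on set addition of congruence classes, \emph{Acta Arith.} 127 (2007), 1--15.

\bibitem{Po} J.M. Pollard, A generalisation of the theorem of Cauchy and Davenport, \emph{J. London Math. Soc.} (2) 8 (1974), 460--462.

\bibitem{RS} A.H. Rhemtulla and A.P. Street, Maximal sum-free sets in finite abelian groups, \emph{Bull. Austral. Math. Soc.} 2 (1970), 289--297.

\end{thebibliography}

\end{document}
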